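# On the Typed Expressive Power of User-Defined Effects: All Six Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forster, Kammar, Lindley and Pretnar gave simply typed calculi for effect handlers, monadic reflection and delimited control. Of the six possible typeability-preserving macro translations between them, they constructed one, refuted two, and conjectured that the other three do not exist. We prove all three conjectures, under two readings. In the first, macros ignore types, and need only preserve the typeability and results of whole programs. In the second, macros may depend on types, but must send reduction to contextual equivalence. We also show that some such restriction is necessary: type-dependent macros that need only preserve types and results order the calculi strictly, with delimited control weakest and handlers strongest. Finally, we find an obstruction to macro-expressing handlers that survives the addition of recursive types and of predicative polymorphism over value types.

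## 1 Introduction

Which abstractions for user-defined effects remain interchangeable once programs have to type-check?

Forster, Kammar, Lindley and Pretnar [5] study this question for three extensions of call-by-push-value [8]: effect handlers (EFF), monadic reflection (MON) and delimited control (DEL). Without types, each macro-expresses the others in the sense of Felleisen [3]. With types, they give a translation DEL→MON, and use a finite model of MON to rule out EFF→MON and EFF→DEL. They conjecture that MON→DEL, DEL→EFF and MON→EFF are impossible too.

Later work has changed the calculi. Piróg, Polesiuk and Sieczkowski [9] prove that handlers and delimited control are equivalent in suitably polymorphic type-and-effect systems. Kobayashi and Kameyama [7] compare untyped one-shot operators with coroutines. To our knowledge, the three conjectures about the original calculi have remained open.

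The conjectures can be read in two ways. Felleisen's macros are *uniform*: they see terms and not types. The nonexistence proof in [5] does not use uniformity. It assumes instead that the translation is homomorphic on types and sends reduction to contextual equivalence. We call such translations *equational*. We settle both readings, and a third in which types are translated homomorphically but only program results are preserved. Section 3 gives the definitions and Fig. 1 the answers.

| | uniform | equational | type-preserving |
|---|---|---|---|
| DEL→MON | yes [5] | yes [5] | yes [5] |
| DEL→EFF | **no** | **no** | **yes** |
| MON→EFF | **no** | **no** | **yes** |
| MON→DEL | **no** | **no** | **no** |
| EFF→MON, EFF→DEL | **no** | no [5] | no, by the argument of [5] |

*Fig. 1. Existence of translations. Bold entries are new. The first column assumes no translation of types.*

Our contributions are:

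- proofs of the three conjectures, for both uniform and equational translations;
- a stronger form of the nonexistence theorem of [5], assuming neither a translation of types nor the preservation of reduction;
- type-dependent macro translations from MON and DEL into EFF; and
- an operational obstruction to uniform translations out of EFF that uses neither finiteness nor the monad laws.

Section 2 recalls the calculi. Section 3 defines translations, states the main theorem and proves its positive part. Section 4 proves the nonexistence results, and Section 5 concludes.

## 2 The calculi: MAM, EFF, MON and DEL

The calculi are those of [5]. The core, MAM, has the following terms and types:

$$
\begin{aligned}
V,W &::= x \mid () \mid (V,W) \mid \mathsf{inj}_\ell V \mid \{M\}\\
M,N &::= \mathsf{case}\ V\ \mathsf{of}\ (x,y)\to M \mid \mathsf{case}\ V\ \mathsf{of}\ \{\mathsf{inj}_{\ell_i}x_i\to M_i\}_i \mid V! \mid \mathsf{return}\ V\\
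&\quad\mid x\leftarrow M;N \mid \lambda x.M \mid M\,V \mid \langle M,N\rangle \mid \mathsf{prj}_i M\\
A,B &::= \alpha \mid 1 \mid A\times B \mid \{\ell_i:A_i\}_i \mid U_E C\\
C,D &::= FA \mid A\to C \mid C\mathbin{\&}D
\end{aligned}
$$

There are infinitely many labels $\ell$, and terms carry no type annotations. The judgements $\Gamma\vdash V:A$ and $\Gamma\vdash_E M:C$ follow the usual call-by-push-value rules. The effect $E$ is recorded by thunking and must match exactly on forcing and sequencing. A case lists exactly the labels of its scrutinee's type. The only core effect is $\emptyset$.

Reduction $\leadsto$ contracts β-redexes in evaluation contexts. We write $\mathcal H$ for a stack of the core frames $x\leftarrow[\,];N$, $[\,]\,V$ and $\mathsf{prj}_i[\,]$. Each extension adds one frame, its *delimiter*.

An effect $E$ denotes a monad $T_E$ on sets, with unit $\eta$ and bind $\gg\!=$, and $T_\emptyset$ is the identity. Computation types denote $T_E$-algebras: $FA$ is free, and functions and products have the pointwise structure. The type $U_EC$ denotes the carrier.

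**Effect handlers.** An effect is a finite signature of operations $\mathsf{op}:A_{\mathsf{op}}\to B_{\mathsf{op}}$, and $\mathsf{op}\,V:FB_{\mathsf{op}}$ when $V:A_{\mathsf{op}}$. Suppose $\vdash_E M:FA$, and $H$ consists of a clause $\mathsf{return}\ x\mapsto N$ and a clause $\mathsf{op}\,p\,k\mapsto N_{\mathsf{op}}$ for each operation of $E$. Then $\vdash_{E'}\mathsf{handle}\ M\ \mathsf{with}\ H:C$ if all clauses have type $C$ at $E'$, given $x:A$, $p:A_{\mathsf{op}}$ and $k:U_{E'}(B_{\mathsf{op}}\to C)$. Handlers are deep: on $\mathcal H[\mathsf{op}\,V]$, the variable $k$ is bound to $\{\lambda y.\mathsf{handle}\ \mathcal H[\mathsf{return}\ y]\ \mathsf{with}\ H\}$.

The set $T_EX$ consists of the well-founded trees with leaves $\eta x$ and nodes $\mathsf{op}_p\langle u_q\rangle_{q\in[\![B_{\mathsf{op}}]\!]}$, where $p\in[\![A_{\mathsf{op}}]\!]$. Handlers denote structural recursion on trees.

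**Monadic reflection.** A nonempty effect has the form $E'=E\prec(\alpha.C)T$. Here $T$ gives a return clause and a bind clause for the type constructor $\alpha.C$, typed at $E$. If $\vdash_E N:C[A/\alpha]$ then $\vdash_{E'}\mu(N):FA$. If $\vdash_{E'}M:FA$ then $\vdash_E[M]^T:C[A/\alpha]$. The term $[\mathsf{return}\ V]^T$ runs the return clause on $V$. The term $[\mathcal H[\mu(N)]]^T$ runs the bind clause on $\{N\}$ and $\{\lambda y.[\mathcal H[\mathsf{return}\ y]]^T\}$.

The set $T_{E'}X$ is the carrier of $[\![C]\!]$ at $\alpha\mapsto X$. Reflection and reification denote identities. As in [5], typed terms must be *proper*: their monads must satisfy the monad laws in this semantics.

**Delimited control.** A nonempty effect has the form $E,C$. If $k:U_E(A\to C)\vdash_E M:C$ then $\vdash_{E,C}\mathsf S_0k.M:FA$. If $\vdash_{E,C}M:FA$ and $x:A\vdash_E N:C$ then $\vdash_E\langle M\mid x.N\rangle:C$. The reductions are

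$$
\langle\mathsf{return}\ V\mid x.N\rangle\leadsto N[V/x],\qquad
\langle\mathcal H[\mathsf S_0k.M]\mid x.N\rangle\leadsto M[\{\lambda y.\langle\mathcal H[\mathsf{return}\ y]\mid x.N\rangle\}/k].
$$

We interpret DEL through the translation DEL→MON of [5]. It uses the monad $\mathsf{Cont}$, with $\mathsf{return}\ x=\lambda c.c!\,x$ and $m\gg\!=f=\lambda c.m!\,\{\lambda y.f!\,y\,c\}$. Thus $T_{E,C}X=R^{R^X}$, where $R$ is the carrier of $[\![C]\!]$.

**Notation.** An *enumeration* is a variant type whose components are all $1$. Examples are the empty type $0$, and $\mathsf{bit}$ with values $\mathsf{true}$ and $\mathsf{false}$. We write

$$A\Rightarrow B:=U_\emptyset(A\to FB),\qquad \neg A:=A\Rightarrow\mathsf{bit}.$$

These denote full function spaces. We write $M;N$ when the bound variable is unused. A *program* is a closed term $\vdash_\emptyset M:F\,\mathsf{bit}$. A term has *result* $V$ if it reduces to $\mathsf{return}\ V$. An element is *definable* if a closed value denotes it. Contextual equivalence $\simeq$ is agreement of results in all well-typed closed pure contexts of ground returner type.

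We use the following results of [5].

- **(F1)** Reduction is deterministic and preserves typing, and every program has a result.
- **(F2)** The semantics is compositional and invariant under reduction. In particular, closed pure computations of the same type with results $\mathsf{true}$ and $\mathsf{false}$ have different denotations.
- **(F3)** Closed types of MON and DEL denote finite sets.
- **(F4)** There is a macro translation DEL→MON, independent of types, that preserves typing derivations along a homomorphic translation of types and sends $\leadsto$ into $\simeq$.

In EFF, $\mathsf{lift}(M):=\mathsf{handle}\ M\ \mathsf{with}\ \{\mathsf{return}\ x\mapsto\mathsf{return}\ x\}$ runs a pure returner at any effect. The type $\mathsf{Nat}:=U_{\{\mathsf{tick}:1\to1\}}F1$ denotes $\mathbb N$. These numerals occur in [5], and Dal Lago and Ghyselen [1] use such numerals to encode PCF.

**Lemma 2.1 (arithmetic).** *Every functional of Gödel's System T, and so every primitive recursive function, is definable in EFF.*

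*Proof.* Interpret function types by $\Rightarrow$. Zero is $\{\mathsf{return}\ ()\}$ and successor is $\{\lambda n.\mathsf{return}\ \{\mathsf{tick}\,();n!\}\}$. At any type $A$, the $n$-fold iterate of $s:A\Rightarrow A$ on $z:A$ is

$$\mathsf{handle}\ n!\ \mathsf{with}\ \{\mathsf{return}\ y\mapsto\mathsf{return}\ z,\quad \mathsf{tick}\,p\,k\mapsto x\leftarrow k!\,();\,s!\,x\}.$$

Iteration and pairing give primitive recursion. ∎

## 3 Macro translations

A *translation* S→T assigns a term of T to each typing derivation of S without free type variables. It sends values to values and computations to computations, introduces no free variables, and commutes with all core constructs. We write $\underline M$ for the image, leaving the derivation implicit. Nothing is required of the non-core constructs, so macro translations are a special case.

We consider four properties of a translation.

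- It is *correct* if there is a closed value $\mathit{run}$ such that, for every program $M$, the term $\mathit{run}!\,\{\underline M\}$ is typeable at effect $\emptyset$ and has the same result as $M$.
- It is *uniform* if $\underline M$ depends only on the term $M$.
- It is *type-preserving* if it preserves the results of programs, and $\Gamma\vdash_E M:C$ implies $\underline\Gamma\vdash_{\underline E}\underline M:\underline C$, and likewise for values. Here $E\mapsto\underline E$ is some map on closed effects with $\underline\emptyset=\emptyset$, extended homomorphically to types.
- It is *equational* if it is type-preserving and $M\leadsto N$ implies $\underline M\simeq\underline N$. Here $M$ may be open, and $N$ has the derivation given by preservation.

The usual notion of correctness is the case $\mathit{run}=\{\lambda m.m!\}$, so type-preserving translations are correct. Other choices allow, for example, a top-level reset or handler. By instantiating type variables, we may assume that target typings use closed types.

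The condition $\underline M\simeq\underline N$ is the one in the nonexistence theorem of [5]. It already implies that results are preserved.

**Theorem 3.1 (classification).** *Let S and T be distinct calculi among DEL, MON and EFF.*

1. *A correct uniform translation S→T exists if and only if S is DEL and T is MON.*
2. *An equational translation S→T exists if and only if S is DEL and T is MON.*
3. *A type-preserving translation S→T exists if and only if S precedes T in the list DEL, MON, EFF.*

*The translations that exist can be given by macros, which in (3) may depend on types.*

The translation of (F4) has all four properties. We now construct the other two translations.

### 3.1 Monadic reflection as effect handlers (MON→EFF)

Reflection can occur at every type, whereas an operation has a single type. We therefore send numerical codes through one operation. The type $\mathsf{Nat}$ plays the part that a universal type plays in Filinski's representation of monads [4]. Write $[n]=\{0,\dots,n-1\}$.

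**Lemma 3.2 (bind is primitive recursive).** *Let $E$ be a closed effect of MON. The sets $T_E[n]$ can be numbered so that their sizes, and the maps*

$$\gg\!=\ :\ T_E[n]\times(T_E[m])^{[n]}\to T_E[m],$$

*are primitive recursive uniformly in $n$ and $m$.*

*Proof.* Number products, sums and function spaces of numbered finite sets in the usual positional way. Pairing, projection, injection, case analysis, application and tabulation are then primitive recursive in the codes and sizes involved.

Assign sets $[n_1],\dots,[n_k]$ to the type variables. By simultaneous induction on kinding and typing derivations, the following are primitive recursive uniformly in the $n_i$:

- the size of each type;
- the denotation of each term, as a function on codes;
- the size, unit and bind of each effect, and the Kleisli extension into each computation type, with the sizes of the argument sets as further parameters.

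For a layered monad, these data come from the subderivations for its type constructor and its two clauses. Reflection and reification are identities on codes. Every other semantic clause combines the inductively given functions by the operations just listed. ∎

Write $t_{n,c}$ for element number $c$ of $T_E[n]$. Put $\underline\emptyset=\emptyset$. For $E\neq\emptyset$, let $\underline E$ contain

$$\mathsf{ask}:\mathsf{Nat}\times\mathsf{Nat}\to\mathsf{Nat},\qquad\text{and also }\ \mathsf{fail}:\mathsf{Nat}\to0\ \text{ if } T_E[0]\text{ is nonempty}.$$

Define a logical relation $\sim$ between the denotations of a closed MON type and of its translation. It is componentwise on unit, products and variants. Thunks are related as computations, and functions are related if they map related arguments to related results. For $FA$ at $\emptyset$ it is the relation at $A$. For $FA$ at $E\ne\emptyset$ it is the least relation such that:

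- $\eta a\sim\eta a'$ if $a\sim a'$;
- $(t_{n,c}\gg\!=g)\sim\mathsf{ask}_{(n,c)}\langle u_i\rangle_{i\in\mathbb N}$ if $n\ge1$ and $g(i)\sim u_i$ for all $i<n$;
- $(t_{0,c}\gg\!=g)\sim\mathsf{fail}_c\langle\rangle$, where $g$ is the empty function.

Bind respects $\sim$. That is, if $m\sim u$ at $FA$, and $h,h'$ map related values to related elements of $C$, then $(m\gg\!=h)\sim(u\gg\!=h')$. Since the algebra structures are pointwise, it suffices to check this for $C=FB$. There it follows by induction on $m\sim u$, using the left unit and associativity laws of $T_E$.

Let $\hat A$ be an enumeration with one label for each element of the finite set $[\![A]\!]$. We identify $[\![\hat A]\!]$ with $[\![A]\!]$. Any function between products of enumerations can be written as a *table* of nested cases.

**Lemma 3.3 (coding).** *For each closed value type $A$ of MON there are closed EFF values $\mathit{enc}_A:\underline A\Rightarrow\hat A$, and $\ulcorner a\urcorner:\underline A$ for $a\in[\![A]\!]$, such that*

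$$a\sim[\![\ulcorner a\urcorner]\!],\qquad\text{and}\qquad a\sim a'\ \text{ implies }\ [\![\mathit{enc}_A]\!](a')=a.$$

*Proof.* We use induction on the size of $A$, not counting effect annotations. For unit, products, variants and $U_E(C\mathbin{\&}D)$, work componentwise and combine codes by a table. For $U_\emptyset FB$, encode by forcing and applying $\mathit{enc}_B$, and represent $b$ by $\{\mathsf{return}\ \ulcorner b\urcorner\}$.

For $U_E(B\to C)$, encode $w$ by applying $\mathit{enc}_{U_EC}$ to $\{w!\,\ulcorner b\urcorner\}$ for each $b\in[\![B]\!]$, and combining the answers by a table. Represent $\varphi$ by

$$\{\lambda x.\,y\leftarrow\mathsf{lift}(\mathit{enc}_B!\,x);\ \mathsf{case}\ y\ \mathsf{of}\ \{b\to\ulcorner\varphi(b)\urcorner!\}_b\}.$$

It remains to treat $U_EFB$ with $E\neq\emptyset$. Let $[\![B]\!]=\{b_0,\dots,b_{n-1}\}$ and $S=T_E[\![B]\!]$. Each $s\in S$ equals $t_{n,c}\gg\!=\lambda i.\eta b_i$ for some $c$. If $n\geq1$, put

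$$\ulcorner s\urcorner=\{i\leftarrow\mathsf{ask}(n,c);\ \mathsf{lift}(\mathit{pick}!\,i)\},$$

where $\mathit{pick}:\mathsf{Nat}\Rightarrow\underline B$ sends $i$ to $\ulcorner b_{\min(i,n-1)}\urcorner$. If $n=0$, the existence of $s$ shows that $\mathsf{fail}$ is available, and we put $\ulcorner s\urcorner=\{z\leftarrow\mathsf{fail}\,c;\ \mathsf{case}\ z\ \mathsf{of}\ \{\}\}$. In both cases $s\sim[\![\ulcorner s\urcorner]\!]$.

The encoder handles $w!$ into the pure type $F\hat A$. Its return clause applies $\mathit{enc}_B$ and then a table for $\eta$. For the operation clauses there are two cases.

- If $S$ is empty, so is $T_E[0]$, which maps into $S$. The only clause needed is $\mathsf{ask}\,p\,k\mapsto k!\,0$, and there is nothing to verify.
- Otherwise, the clause for $\mathsf{ask}\,(m,c)\,k$ tabulates $k$ on $[m]$ and returns $t_{m,c}\gg\!=k|_{[m]}$. The clause for $\mathsf{fail}\,c$ does the same with $m=0$. Both return a default element if $c$ is out of range. These clauses are definable by Lemmas 2.1 and 3.2. Induction on $s\sim u$ shows that the handler sends $u$ to $s$. ∎

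For thunk types $Y$ and $Z$ that denote the same set, define

$$\mathit{conv}_{Y,Z}(V):=y\leftarrow\mathsf{lift}(\mathit{enc}_Y!\,V);\ \mathsf{case}\ y\ \mathsf{of}\ \{s\to\ulcorner s\urcorner!\}_s,$$

with the representatives taken at type $Z$. Given a reflection or reification at type $A$ and effect $E'=E\prec(\alpha.C)T$, let $Y=U_E(C[A/\alpha])$ and $Z=U_{E'}FA$. The macros are

$$\underline{\mu(N)}:=\mathit{conv}_{Y,Z}(\{\underline N\}),\qquad \underline{[M]^T}:=\mathit{conv}_{Z,Y}(\{\underline M\}).$$

**Theorem 3.4 (MON→EFF and DEL→EFF).** *These macros define a type-preserving translation MON→EFF. Its composite with (F4) is a type-preserving translation DEL→EFF.*

*Proof.* Typing is preserved by construction. By induction on derivations, $[\![M]\!]\gamma\sim[\![\underline M]\!]\gamma'$ whenever $\gamma\sim\gamma'$. Sequencing uses the fact that bind respects $\sim$, and the other core cases follow from the definition of $\sim$. Reflection and reification denote identities. By Lemma 3.3, $\mathit{conv}_{Y,Z}$ takes anything related to $s$ at $Y$ to something related to $s$ at $Z$, which settles these two cases. Finally, $\sim$ is equality at $\mathsf{bit}$, so results are preserved by (F1) and (F2). ∎

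## 4 Nonexistence results

A correct translation may give different target types to the same source term in different programs. We control this freedom with core code, which every translation leaves unchanged. The basic device is

$$\mathit{same}(V,W):=\mathsf{if}\ \mathsf{true}\ \mathsf{then}\ \mathsf{return}\ V\ \mathsf{else}\ \mathsf{return}\ W.$$

Every typing of this term gives $V$ and $W$ a common type $A$, and gives the term the type $FA$.

### 4.1 Effect handlers as monadic reflection or delimited control (EFF→MON, EFF→DEL)

We adapt the pigeonhole argument of [5] so that it needs no translation of types.

**Theorem 4.1.** *There is no correct translation from EFF to MON or to DEL.*

*Proof.* By Lemma 2.1, take closed values for zero, successor and equality on $\mathsf{Nat}$. Put $L(M):=(\lambda z.\lambda s.\lambda e.M)\ \mathit{zero}\ \mathit{succ}\ \mathit{eq}$, always with the same derivations for these three values. Apply correctness to the program

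$$L(x\leftarrow s!\,z;\ \mathit{same}(x,z);\ e!\,(z,z)).$$

Inverting its target typing gives $N$, $E$, $C$ and $D$ with

$$\underline{\mathit{zero}}:N,\quad\underline{\mathit{succ}}:U_E(N\to FN),\quad\underline{\mathit{eq}}:U_E(N\times N\to C),\quad \mathit{run}:U_\emptyset(U_EC\to D).$$

Let $I_0:=\mathsf{return}\ z$ and $I_{n+1}:=x\leftarrow I_n;\,s!\,x$. Define

$$P_{m,n}:=L(x\leftarrow I_m;\ y\leftarrow I_n;\ e!\,(x,y)).$$

The four derivations above, together with core rules, type every $\mathit{run}!\,\{\underline{P_{m,n}}\}$. Under these typings each $I_n$ denotes an element of the finite set $T_E[\![N]\!]$. So $I_m$ and $I_n$ have the same denotation for some $m\ne n$. The target terms for $P_{m,m}$ and $P_{m,n}$ then have equal denotations. Their results are $\mathsf{true}$ and $\mathsf{false}$, contradicting (F2). ∎

### 4.2 Generic typings

Let $X$ range over the types $X::=\alpha\mid\mathsf{bit}\mid X\Rightarrow X$. Write $X^E$ for $X$ with each annotation $\emptyset$ replaced by $E$, and $X^E[A]$ for the result of then substituting $A$ for $\alpha$.

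An *interface* for $X$ consists of a closed effect $K$ and closed values $\mathit{in}$, $\mathit{out}$ such that, for every closed $A$,

$$\mathit{in}:U_K(X[A]\to FA),\qquad\mathit{out}:U_KFA\Rightarrow X[A].$$

**Example.** In MON, a proper monad $(\alpha.C)T$ over $\emptyset$ with $X=U_\emptyset C$ gives the interface

$$\mathit{in}=\{\lambda m.\mu(m!)\},\qquad\mathit{out}=\{\lambda c.\mathsf{return}\ \{[c!]^T\}\}.$$

In particular, $\mathsf{Cont}$ with answer type $F\,\mathsf{bit}$ gives an interface for $\neg\neg\alpha$. DEL has one for $\neg\neg\alpha$ too, with $K=(\emptyset,F\,\mathsf{bit})$:

$$\mathit{in}=\{\lambda f.\mathsf S_0k.f!\,k\},\qquad\mathit{out}=\{\lambda c.\mathsf{return}\ \{\lambda k.\langle c!\mid x.k!\,x\rangle\}\}.$$

A uniform translation of an interface must be polymorphic in $A$, with effects independent of $A$. To prove this, we force the target to use a type $A$ that the translated terms cannot inspect and that is too large to occur in those effects.

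**Lemma 4.2 (genericity).** *Given an interface for $X$ and a correct uniform translation into EFF or DEL, there are closed $E_0$, $E_1$ and $D$ such that, with $\alpha$ a type variable,*

$$
\underline{\mathit{in}}:U_{E_1}(X^{E_0}\to F\alpha),\qquad
\underline{\mathit{out}}:U_{E_0}(U_{E_1}F\alpha\to FX^{E_0}),\qquad
\mathit{run}:U_\emptyset(U_{E_0}F\,\mathsf{bit}\to D).
$$

*Proof.* Define core computations with a free variable $a$:

$$
\begin{aligned}
\mathit{mk}_\alpha&:=\mathsf{return}\ a\\
\mathit{mk}_{\mathsf{bit}}&:=x\leftarrow\mathsf{return}\ \mathsf{true};\ \mathsf{case}\ x\ \mathsf{of}\ \{\mathsf{inj}_{\mathsf{True}}u\to\mathsf{return}\ x\mid\mathsf{inj}_{\mathsf{False}}u\to\mathit{same}(u,());\mathsf{return}\ x\}\\
\mathit{mk}_{X\Rightarrow Y}&:=f\leftarrow\mathsf{return}\ \{\lambda x.\,x'\leftarrow\mathit{mk}_X;\mathit{same}(x,x');\mathit{mk}_Y\};\ x\leftarrow\mathit{mk}_X;\ f!\,x;\ \mathsf{return}\ f.
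\end{aligned}
$$

If $a:A$, then at effect $E$ the term $\mathit{mk}_X$ has exactly one type, namely $F(X^E[A])$. This follows by induction on $X$. For $\mathsf{bit}$, the case fixes the labels, and both components are forced to be $1$. For $X\Rightarrow Y$, the call $f!\,x$ forces the thunk to have effect $E$, and the induction hypothesis fixes its domain and codomain.

By uniformity, $\underline{\mathit{in}}$ and $\underline{\mathit{out}}$ are fixed terms. Choose a label $\ell\notin\{\mathsf{True},\mathsf{False}\}$ that occurs in neither. Consider $(\lambda i.\lambda o.M)\ \mathit{in}\ \mathit{out}$, where $M$ is the core term

$$
\begin{aligned}
&u\leftarrow\mathsf{return}\ \{\mathsf{return}\ ()\};\quad u!;\quad w\leftarrow\mathsf{return}\ \{\mathsf{return}\ ()\};\\
&a\leftarrow\mathsf{return}\ \mathsf{inj}_\ell(u,w);\quad(\mathsf{case}\ a\ \mathsf{of}\ \{\mathsf{inj}_\ell z\to\mathsf{return}\ ()\});\\
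&x\leftarrow\mathit{mk}_X;\quad y\leftarrow o!\,\{w!;\ b\leftarrow i!\,x;\ \mathit{same}(a,b)\};\quad\mathit{same}(x,y);\quad\mathit{mk}_{\mathsf{bit}}.
\end{aligned}
$$

This is a source program, with $a:\{\ell:U_\emptyset F1\times U_KF1\}$.

Take the target typing supplied by correctness. Let $E_0$ be the effect of $M$, and $E_1$ the effect of the thunk passed to $o$. The uses of $u$ and $w$, and the case on $a$, force

$$a:A:=\{\ell:U_{E_0}F1\times U_{E_1}F1\}.$$

The last line of $M$ then forces the three typings in the statement, with $A$ in place of $\alpha$.

In the derivations for $\underline{\mathit{in}}$ and $\underline{\mathit{out}}$, replace every occurrence of the type $A$ by $\alpha$, including occurrences inside effects. This replacement commutes with every type and effect constructor, except at the variant $A$ itself. So it can invalidate only an injection into $A$ or a case on $A$. Either would mention $\ell$, so neither occurs. The effects $E_0$ and $E_1$ are proper subexpressions of $A$, so they do not contain $A$ and are unchanged. Likewise $X^{E_0}[A]$ becomes $X^{E_0}$. ∎

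### 4.3 Monadic reflection as delimited continuations (MON→DEL)

A continuation monad with a finite answer set grows at most doubly exponentially. We exhibit a monad of MON that grows faster.

For any contravariant functor $H$, the assignment $X\mapsto X^{HX}$ is a monad. This construction is described by Winitzki [11], and generalises the selection monad of Escardó and Oliva [2]. Its operations are

$$\eta\,x\,h=x,\qquad(m\gg\!=f)\,h=g\,(m\,(Hg\,h))\quad\text{where }g=\lambda x.f\,x\,h.$$

The left unit law is immediate, and in the right unit law $g$ is the identity. For associativity, put $g_2=\lambda y.k\,y\,h$ and $g_1=\lambda x.f\,x\,(Hg_2\,h)$. Both bracketings of $m\gg\!=f\gg\!=k$ send $h$ to $(g_2\circ g_1)(m\,(H(g_2\circ g_1)\,h))$.

Take $H\alpha=\neg\neg\neg\alpha$. The action of $\neg$ on a function $g$ is the core value $\{\lambda k.\mathsf{return}\ \{\lambda x.\,y\leftarrow g!\,x;\,k!\,y\}\}$. The equations above therefore define a proper monad in MON, and hence an interface for

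$$X=(\neg\neg\neg\alpha)\Rightarrow\alpha.$$

**Theorem 4.3.** *There is neither a correct uniform translation nor a type-preserving translation from MON to DEL.*

*Proof.* In either case, there are fixed $E_0$ and $E_1$ such that the typings of Lemma 4.2 hold with any enumeration $A$ in place of $\alpha$. For a uniform translation, instantiate that lemma. For a type-preserving one, take $E_0=\emptyset$ and $E_1=\underline K$; the terms $\underline{\mathit{in}}$ and $\underline{\mathit{out}}$ may then depend on $A$.

In types built from nonempty enumerations by $\Rightarrow$, equality and all elements are definable in the core (cf. Henkin [6]). The proof is by simultaneous induction. Two functions are compared by testing them on every argument, and a given function is defined by comparing its input with every element of the domain.

Let $A$ have $n$ elements, and choose a closed core value $V_m$ for each $m\in[\![X[A]]\!]$. The number of such $m$ is

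$$n^{2^{2^{2^n}}}.$$

Replacing $\emptyset$ by $E_0$ in a core derivation gives $V_m:X^{E_0}[A]$ in DEL. So $\{\underline{\mathit{in}}!\,V_m\}$ has type $U_{E_1}FA$. This type has $n$ elements if $E_1=\emptyset$. Otherwise it has $r^{r^n}$ elements, for a finite $r$ independent of $n$. For large $n$ there are therefore $m\ne m'$ whose thunks have the same denotation.

Let the core value $W:\neg X[A]$ test for equality with $m$, and consider

$$y\leftarrow\mathit{out}!\,\{\mathit{in}!\,V\};\ W!\,y$$

for $V=V_m$ and $V=V_{m'}$. In MON, $\mathit{in}$ and $\mathit{out}$ denote identities, so the results are $\mathsf{true}$ and $\mathsf{false}$. The two translations, passed to $\mathit{run}$, have the same denotation. This contradicts (F2). ∎

### 4.4 Uniform translations into effect handlers (DEL→EFF, MON→EFF)

Take the interface for $\neg\neg\alpha$ in DEL or in MON. For $f:\neg\neg A$ and $g:\neg A$, define

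$$Q(f,g):=y\leftarrow\mathit{out}!\,\{x\leftarrow\mathit{in}!\,f;\ \mathit{in}!\,\{\lambda k.g!\,x\}\};\ y!\,\{\lambda v.\mathsf{return}\ v\}.$$

The first $\mathit{in}$ is used at $A$; the second $\mathit{in}$ and $\mathit{out}$ are used at $\mathsf{bit}$. The first $\mathit{in}$ passes its continuation to $f$, and the second discards its own. Unfolding the reduction rules in either calculus gives a value $\kappa$ with

$$Q(f,g)\leadsto^*f!\,\kappa,\qquad\kappa!\,V\leadsto^*g!\,V\ \text{ for all }V.\tag{1}$$

We need a unary form of Reynolds's parametricity [10].

**Lemma 4.4 (no leaves).** *In EFF, let $E_0$ and $E_1$ be closed, and let $V:U_{E_1}((\neg\neg\alpha)^{E_0}\to F\alpha)$ be a closed value. For every interpretation of $\alpha$ and every argument $f$, the tree $[\![V]\!](f)$ has no leaves.*

*Proof.* Define subsets $P_A$ and $P_{E,C}$ of the denotations of types. Put $P_\alpha=\emptyset$. Use the usual logical-predicate clauses for unit, products, variants, thunks and functions. Let $P_{E,FA}$ be the least set that contains $\eta a$ for $a\in P_A$, and contains $\mathsf{op}_p\langle u_q\rangle_q$ whenever $p\in P_{A_{\mathsf{op}}}$ and $u_q\in P_{E,FA}$ for all $q\in P_{B_{\mathsf{op}}}$.

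Every well-typed term maps environments in $P$ into $P$, by induction on its derivation. An operation call satisfies the second clause directly. For sequencing, reduce pointwise to a returner type, then use induction on the membership of the first tree in $P$. For handling, use the same induction: at a node, the induction hypothesis says that the continuation given to the clause lies in $P$. The other cases follow from the definition.

For closed types and effects, $P$ is the whole denotation, by induction on types and trees. Hence it is also the whole denotation of $(\neg\neg\alpha)^{E_0}$, a function type with closed effect and codomain. So $[\![V]\!](f)\in P_{E_1,F\alpha}$. As $E_1$ is closed, every subtree lies in this set too. A leaf would give an element of $P_\alpha$. ∎

**Theorem 4.5.** *There is no correct uniform translation from DEL or MON to EFF.*

*Proof.* Let $A=\mathsf{bit}$, $f=\{\lambda k.k!\,\mathsf{true}\}$, and $g_v=\{\lambda x.\mathsf{return}\ v\}$ for $v\in\{\mathsf{true},\mathsf{false}\}$. By (1), $Q(f,g_v)$ has result $v$.

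Type $\mathit{run}!\,\{\underline{Q(f,g_v)}\}$ using the derivations of Lemma 4.2 at $\alpha:=\mathsf{bit}$. By Lemma 4.4, $\underline{\mathit{in}}!\,f$ denotes a tree without leaves. Sequencing such a tree with a computation gives a tree independent of that computation. The denotation of the target term is therefore independent of $v$, contradicting (F2). ∎

### 4.5 Equational translations into effect handlers (DEL→EFF, MON→EFF)

Type-dependent macros escape parametricity, as Theorem 3.4 shows. An equational translation, however, must validate (1) even for target functions $g$ that do not come from the source. We show that one fixed type of trees could then encode functionals over that same type, and apply Cantor's diagonal argument. Contextual equivalence speaks only of definable elements, so each step must stay definable.

**Theorem 4.6.** *There is no equational translation from DEL or MON to EFF.*

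*Proof.* Suppose there is one. Let $K$ be the effect of the interface for $\neg\neg\alpha$, and put

$$Z=U_KF\,\mathsf{bit},\qquad B=\neg Z,\qquad A=\{\mathsf L:\neg B,\ \mathsf R:B\},$$

$$f=\{\lambda k.k!\,(\mathsf{inj}_{\mathsf L}\{\lambda b.k!\,(\mathsf{inj}_{\mathsf R}b)\})\}:\neg\neg A.$$

Write $\mathcal T$ for the tree monad $T_{\underline K}$ and $2$ for $[\![\mathsf{bit}]\!]$. Thus $[\![\underline Z]\!]=\mathcal T2$.

*Step 1: one tree computes all applications.* Let $g:\neg A$ be a variable. By (1), $Q(f,g)$ reduces to $g!\,(\mathsf{inj}_{\mathsf L}\{\lambda b.\kappa!\,(\mathsf{inj}_{\mathsf R}b)\})$, and $\kappa!\,(\mathsf{inj}_{\mathsf R}b)$ reduces to $g!\,(\mathsf{inj}_{\mathsf R}b)$. The translation commutes with core constructs and $\simeq$ is a congruence, so

$$\underline{Q(f,g)}\simeq g!\,(\mathsf{inj}_{\mathsf L}\{\lambda b.g!\,(\mathsf{inj}_{\mathsf R}b)\}).\tag{2}$$

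Let $i_1$, $i_2$ and $o$ be the translations of the two occurrences of $\mathit{in}$, and of $\mathit{out}$, in $Q(f,g)$. They are closed values. Let $t=[\![\{i_1!\,f\}]\!]\in\mathcal T[\![\underline A]\!]$, and let $\rho:\mathcal T2\to2$ be the denotation of

$$\{\lambda z.\ y\leftarrow o!\,\{v\leftarrow z!;\ i_2!\,\{\lambda k.\mathsf{return}\ v\}\};\ y!\,\{\lambda v.\mathsf{return}\ v\}\}.$$

The left side of (2) denotes $\rho(\mathcal Tg\,t)$.

Take definable $\varphi\in[\![\neg\neg\underline B]\!]$ and $d\in[\![\neg\underline B]\!]$. Their copairing $[\varphi,d]\in[\![\neg\underline A]\!]$ is definable, so a context can bind $g$ to it. From (2), (F1) and (F2) we get

$$\rho(\mathcal T[\varphi,d]\,t)=\varphi(d).\tag{3}$$

*Step 2: the two kinds of leaves can be relabelled separately.* For each operation $\mathsf{op}$ of $\underline K$, define the value $\mathit{child}_{\mathsf{op}}(z,q):=\{(\mathsf{handle}\ z!\ \mathsf{with}\ H)\ \mathsf{true}\}$, where $H$ has the clauses

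$$
\begin{aligned}
\mathsf{return}\ v&\mapsto\lambda s.\,\mathsf{return}\ v\\
\mathsf{op}\,p\,k&\mapsto\lambda s.\,\mathsf{if}\ s\ \mathsf{then}\ k!\,q\,\mathsf{false}\ \mathsf{else}\ (r\leftarrow\mathsf{op}\,p;\ k!\,r\,\mathsf{false})\\
\mathsf{op}'\,p\,k&\mapsto\lambda s.\,r\leftarrow\mathsf{op}'\,p;\ k!\,r\,\mathsf{false}\qquad(\mathsf{op}'\neq\mathsf{op}).
\end{aligned}
$$

With flag $\mathsf{false}$, this handler rebuilds its input tree. Hence $\mathit{child}_{\mathsf{op}}(\mathsf{op}_p\langle z_r\rangle_r,\,q)=z_q$.

Next define $\mathit{merge}(u,d,z):=\{(\mathsf{handle}\ u!\ \mathsf{with}\ H')\ z\}$, where $H'$ has the clauses

$$
\begin{aligned}
\mathsf{return}\ x&\mapsto\lambda z.\,\mathsf{case}\ x\ \mathsf{of}\ \{\mathsf{inj}_{\mathsf L}y\to z!\mid\mathsf{inj}_{\mathsf R}b\to\mathsf{lift}(d!\,b)\}\\
\mathsf{op}\,p\,k&\mapsto\lambda z.\,q\leftarrow\mathsf{op}\,p;\ k!\,q\ \mathit{child}_{\mathsf{op}}(z,q)\qquad(\mathsf{op}\in\underline K).
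\end{aligned}
$$

Both handlers go from effect $\underline K$ to effect $\underline K$. Let $d_0$ be constantly false. For every $u\in\mathcal T[\![\underline A]\!]$,

$$\mathit{merge}(u,\,d,\,\mathcal T[\varphi,d_0]\,u)=\mathcal T[\varphi,d]\,u.\tag{4}$$

This follows by induction on $u$. At a leaf $\mathsf{inj}_{\mathsf L}y$ both sides are $\eta(\varphi y)$, and at a leaf $\mathsf{inj}_{\mathsf R}b$ both are $\eta(d\,b)$. At a node, $\mathit{child}$ selects the corresponding subtree of the third argument, and the induction hypothesis applies.

*Step 3: diagonalisation.* Put $e(\varphi)=\mathcal T[\varphi,d_0]\,t$ and $s(z,d)=\rho(\mathit{merge}(t,d,z))$. Both functions are definable. By (3) and (4),

$$s(e(\varphi),d)=\varphi(d)\qquad\text{for all definable }\varphi\text{ and }d.$$

For $z\in\mathcal T2$, let $\mathit{ev}_z=\lambda b.b(z)\in[\![\neg\underline B]\!]$. Define in turn

$$\delta=\lambda z.\,\mathrm{not}\ s(z,\mathit{ev}_z)\in[\![\underline B]\!],\qquad\varphi=\lambda d.d(\delta),\qquad z_0=e(\varphi).$$

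These elements are definable, and so is $\mathit{ev}_{z_0}$. Therefore

$$s(z_0,\mathit{ev}_{z_0})=\varphi(\mathit{ev}_{z_0})=\delta(z_0)=\mathrm{not}\ s(z_0,\mathit{ev}_{z_0}),$$

a contradiction. ∎

*Proof of Theorem 3.1.* The positive statements are (F4) and Theorem 3.4. Theorems 4.1 and 4.3 exclude EFF→MON, EFF→DEL and MON→DEL in all three parts. The directions DEL→EFF and MON→EFF are excluded by Theorem 4.5 in part (1) and by Theorem 4.6 in part (2). ∎

### 4.6 Richer target type systems

Theorem 4.1 relies on finiteness. Forster et al. conjecture that polymorphism would let MON and DEL macro-express handlers, and that inductive types would do so for MON. For uniform translations without a top-level wrapper there is a second obstruction, which is purely operational.

Call the number of delimiter frames in an evaluation context its *depth*. Put

$$h=\{\lambda c.\mathsf{handle}\ c!\ \mathsf{with}\ \{\mathsf{return}\ v\mapsto\mathsf{return}\ v,\ \ \mathsf{tick}\,p\,k\mapsto\mathsf{return}\ \mathsf{false}\}\},$$

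$$M_1=h!\,x,\qquad M_2=h!\,\{h!\,x\}.$$

Given $x:U_{\{\mathsf{tick}:1\to1\}}F\,\mathsf{bit}$, both terms have type $F\,\mathsf{bit}$ at effect $\emptyset$.

**Theorem 4.7 (depth).** *Take a uniform translation from EFF to the untyped terms of MON or DEL such that every program has the same result as its image. Then there is $d\geq1$ such that $\underline{M_1}\leadsto^*\mathcal C_1[x!]$ and $\underline{M_2}\leadsto^*\mathcal C_2[x!]$, where the evaluation contexts $\mathcal C_1$ and $\mathcal C_2$ have depths $d$ and $2d$.*

*Proof.* Reduction is stable under substitution, and $\underline h!\,\{\mathsf{return}\ v\}$ has result $v$ for both booleans $v$. So $\underline h!\,x$ has a normal form. Substituting a thunk for $x$ can make a normal form reducible only if that normal form is $\mathcal C[x!]$. If ours had any other shape, it would have to equal both $\mathsf{return}\ \mathsf{true}$ and $\mathsf{return}\ \mathsf{false}$.

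Hence $\underline h!\,x\leadsto^*\mathcal C_1[x!]$, with $\mathcal C_1$ of some depth $d$. Using this reduction twice gives $\underline{M_2}\leadsto^*\mathcal C_1'[\mathcal C_1[x!]]$, where $\mathcal C_1'$ is a substitution instance of $\mathcal C_1$. The combined depth is $2d$.

Suppose $d=0$, and let $N=\underline{\mathsf{tick}\,()};\mathsf{return}\ \mathsf{true}$. The term $\underline h!\,\{N\}$ has result $\mathsf{false}$. Its evaluation reaches $\underline{\mathsf{tick}\,()}$ in a sequencing frame with no enclosing delimiter. So $\underline{\mathsf{tick}\,()}$ must reduce to a return on its own, since otherwise the whole term diverges or gets stuck. Thus $N\leadsto^*\mathsf{return}\ \mathsf{true}$.

We claim that if $L[\{\mathsf{return}\ \mathsf{true}\}/x]$ has result $\mathsf{true}$, then so does $L[\{N\}/x]$. Use induction on the length of the former evaluation.

- If $L$ reduces, both instances take that step.
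- If $L=\mathcal C[x!]$, both instances reduce, in at least one step, to the corresponding instances of $\mathcal C[\mathsf{return}\ \mathsf{true}]$.
- Otherwise $L=\mathsf{return}\ \mathsf{true}$.

Taking $L=\underline h!\,x$ shows that $\underline h!\,\{N\}$ has result $\mathsf{true}$, a contradiction. ∎

**Corollary 4.8.** *Consider any type system for the terms of MON or DEL in which reduction preserves the typing of open terms. Suppose that, for a fixed environment and ambient effect, all typeable terms $\mathcal C[x!]$ have the same depth. Then no translation as in Theorem 4.7 makes $\underline{M_1}$ and $\underline{M_2}$ typeable in a common environment and effect.*

*Proof.* Otherwise preservation would type both $\mathcal C_1[x!]$ and $\mathcal C_2[x!]$ there, and $d\neq2d$. ∎

In MON and DEL, the depth is the length of the effect stack in the type of $x$, minus the length of the ambient stack. This remains so if we drop the monad laws, add equirecursive value types, or add predicative polymorphism over value types with $x$ bound by $\lambda$. In such systems the translation of the program $(\lambda x.M_1;M_2)\,\{\mathsf{return}\ \mathsf{true}\}$ is still untypeable. The systems of Piróg et al. [9] have effect polymorphism and subtyping, and so fall outside the corollary.

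## 5 Conclusion and further work

The three nonexistence conjectures of Forster et al. hold for uniform macros, and also for type-dependent macros that respect reduction. Dropping both requirements leaves a strict hierarchy of type-preserving translations, from DEL to MON to EFF.

We have not determined whether there is a correct translation MON→DEL that is neither uniform nor type-preserving. Such a translation would depend on source types while choosing its target types program by program. It would also be useful to identify the weakest extension of each type system that restores each missing translation. Corollary 4.8 shows that, to express handlers uniformly without a top-level wrapper, the extension must let one thunk run under different numbers of delimiters.

## References

[1] U. Dal Lago and A. Ghyselen. On model-checking higher-order effectful programs. *Proc. ACM Program. Lang.* 8 (POPL), 2024. arXiv:2308.16542.

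[2] M. Escardó and P. Oliva. Selection functions, bar recursion and backward induction. *Math. Struct. Comput. Sci.* 20(2), 2010.

[3] M. Felleisen. On the expressive power of programming languages. *Sci. Comput. Program.* 17, 1991.

[4] A. Filinski. Representing monads. *POPL*, 1994.

[5] Y. Forster, O. Kammar, S. Lindley and M. Pretnar. On the expressive power of user-defined effects: effect handlers, monadic reflection, delimited control. arXiv:1610.09161. Later versions in *Proc. ACM Program. Lang.* 1 (ICFP), 2017, and *J. Funct. Program.* 29, 2019.

[6] L. Henkin. A theory of propositional types. *Fund. Math.* 52, 1963.

[7] K. Kobayashi and Y. Kameyama. Expressive power of one-shot control operators and coroutines. arXiv:2609.06443, 2026.

[8] P. B. Levy. *Call-By-Push-Value: A Functional/Imperative Synthesis.* Springer, 2004.

[9] M. Piróg, P. Polesiuk and F. Sieczkowski. Typed equivalence of effect handlers and delimited control. *FSCD*, LIPIcs 131, 30:1–30:16, 2019.

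[10] J. C. Reynolds. Types, abstraction and parametric polymorphism. *IFIP Congress*, 1983.

[11] S. Winitzki. *The Science of Functional Programming.* Book manuscript.
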